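\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof*}{\par\noindent}{\hfill$\square$\par}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\lo}{{\underline{\theta}}}
\newcommand{\hi}{{\overline{\theta}}}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}

\begin{document}

\title{Monopoly Insurance with Hidden Risk Attitudes:\\
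A Short Proof by Tangent Lines and Posted Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the insurance monopoly of Ghossoub, Li and Shi, in which a consumer with Yaari preferences privately knows her distortion function. Their main theorem describes the profit-maximizing menu when the virtual value is non-decreasing in the type. We give a short, elementary and self-contained proof. Monotonicity of the virtual value allows each contract to be replaced, in the incentive constraints, by a straight line. The slopes of these lines give the insurer's profit and their intercepts give the premia, in both cases through a Riemann sum of a monotone function. The resulting bound on profit is attained by posting prices for the layers of the loss, which makes incentive compatibility and individual rationality automatic. No general envelope theorem or compactness argument is needed, and nothing that depends on the menu is differentiated in the type. We obtain existence, sufficiency and necessity, including the case of ties.
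\end{abstract}

\section{Introduction}

Since \citet{RS1976} and \citet{Stiglitz1977}, an insurer who cannot tell its customers apart has been modeled as offering a menu from which they choose. For a monopolist, both the customer's risk and her attitude toward it are worth screening. Hidden risk with a continuum of types is studied by \citet{CS2012} under expected utility, and by \citet{GMSZ2023} under the dual utility of \citet{Yaari1987}. Hidden risk attitudes with two types are studied by \citet{LM1994} under expected utility, and by \citet{BZ2021} under distortion risk measures.

\citet{GLS2025} solve the case of dual utility with a continuum of hidden risk attitudes. Their main result, Theorem 4.3, attaches a virtual value $J_\theta(l)$ to each type $\theta$ and loss level $l$. If $J_\theta(l)$ is non-decreasing in $\theta$, then it is optimal to cover the layers where it is positive and to leave the consumer with those where it is negative. The premia are explicit, and marginal retention falls as risk aversion rises.

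The result is in the tradition of \citet{Myerson1981}. In his problem, utility is linear in the type, the allocation is a number, and incentive compatibility makes that number monotone. Two inequalities and a Riemann sum then determine the payments. In the insurance problem, utility is nonlinear in the type, the allocation is a function, and incentive compatibility does not make it monotone layer by layer. \citet{GLS2025} therefore use the general envelope theorem of \citet{MS2002}. They substitute the resulting premia into the profit and integrate by parts. They then verify the global incentive constraints, reduce participation to that of the lowest type, and invoke the Arzel\`a--Ascoli theorem for existence. These steps make up their Remark 2.5, Propositions 3.1, 3.2, 3.4 and 3.5, and Corollary 3.6.

The closest related arguments have the same shape. \citet{GMSZ2023} also start from an envelope representation. \citet{AG2026} give such a representation for types that affect both the loss and the distortion, and they prove implementability through the cyclical monotonicity of \citet{Rochet1987}. For finitely many goods with comonotonic and regular values, \citet{Carroll2017} observes that the usual virtual-surplus calculation shows separate prices to be optimal. \citet{Kwak2026} extends Myerson's approach to determine when separate prices are optimal for every type distribution.

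In this paper, we simplify the proof by using the monotonicity of $J$ at the start. The usual argument uses it only at the end, to check that the pointwise maximizer is feasible. Let $q$ be the fraction of consumers above a given type. The hypothesis says that the profit from selling one layer to this fraction is concave in $q$, and so lies below its tangents. Inserting the tangents into the incentive constraints gives a single inequality,
\[
q\,C\;\le\;q\,m+n .
\]
Here $C$ is the consumer's cost under her own contract, while the numbers $m$ and $n$ depend only on the type she imitates. Equality holds when she reports truthfully. The right-hand side is linear in $q$, so Myerson's elementary argument applies, and it gives the insurer's profit. After division by $q$ the right-hand side is linear in $1/q$, and the same argument gives the premia.

It remains to attain the resulting bound. We post a price for every part of every layer and let the consumer buy what she likes. A free choice from a price list is incentive compatible, and it is individually rational because she may buy nothing. The premia are sums of prices, so they are also nonnegative, as the definition of a contract requires.

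The theorem belongs to \citet{GLS2025}, and several of our ingredients are classical. The reading of the virtual value as marginal revenue in $q$ is due to \citet{BR1989}. The link between regularity and convexity of $1/q$ as a function of the price is also known; see \citet{MM1987} and \citet{Ewerhart2013}. Pricing increments one at a time goes back to \citet{GLS1984} and \citet{Wilson1993}, and writing a monotone allocation as a mixture of posted prices is standard \citep[Chapter 2]{Borgers2015}. What we have not seen elsewhere is the use of regularity to linearize the incentive constraints of an arbitrary menu, with the two readings of the inequality above. This gives the profit and premium formulas only when $J$ is monotone, whereas the envelope theorem gives them in general. Since monotonicity is the hypothesis of the theorem, nothing is lost here.

Section \ref{SecMarket} recalls the model. Section \ref{SecMenus} states the two facts about menus that we need, and Section \ref{SecOpt} states the theorem and discusses its scope. Section \ref{SecConc} concludes, and the Appendix contains all proofs.

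\section{The Insurance Market}\label{SecMarket}

\subsection{Setup}

The loss $L$ takes values in a bounded interval $[0,\Lb]$ and has distribution function $H$. A \emph{contract} $(R,p)$ consists of a premium $p\ge0$ and a retention function
\[
R(l)=\int_0^l R'(z)\dd z,\qquad R':[0,\Lb]\to[0,1]\ \text{ Borel}.
\]
These are exactly the non-decreasing $1$-Lipschitz functions that vanish at $0$. Statements about $R'(l)$ for every $l$ refer to the chosen version of $R'$. The insurer pays $L-R(L)$ and earns
\[
\pi(R,p):=p-\E[L-R(L)].
\]
We write $(L,0)$ for the absence of insurance, that is, for $R'\equiv1$ and $p=0$. We also write
\[
\ip{\varphi}{\psi}:=\int_0^{\Lb}\varphi(l)\psi(l)\dd l .
\]

\subsection{Hidden Risk Attitudes}

The consumer's type $\theta\in\Theta=[\lo,\hi]$ has distribution function $F$, survival function $\Fb=1-F$, and density $f>0$.\footnote{Positivity is implicit in \eqref{J}. If $f$ vanishes at an endpoint and $J$ is defined there by its limit, apply Lemma \ref{lines} below on compact subintervals of $(\lo,\hi)$ and pass to the limit. This is legitimate because the function $C$ in the Appendix is continuous and $|J_\theta|f(\theta)\le f(\theta)+c$.} Type $\theta$ has a distortion function $g_\theta$, that is, a non-decreasing map of $[0,1]$ into itself that fixes $0$ and $1$. Her dual utility from a contract is
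\begin{equation}\label{U}
U_\theta(R,p):=-p-\int_0^{\Lb}\big[1-g_\theta\big(\mathbb{P}(R(L)\le z)\big)\big]\dd z .
\end{equation}

\begin{assumption}\label{types}
There is a constant $c<\infty$ such that, for every $x\in[0,1]$, the map $\theta\mapsto g_\theta(x)$ is $c$-Lipschitz, with derivative $\partial_\theta g_\theta(x)\le0$.
\end{assumption}

This is Assumption 2.4 of \citet{GLS2025}, and it is in force throughout. They also take $H$ continuous and $g_\theta$ differentiable with $g_\theta(x)\le x$. Our proofs do not need these further conditions. Define
\[
v_\theta(l):=1-g_\theta(H(l)),\qquad w_\theta(l):=H(l)-g_\theta(H(l)),
\]
and the virtual value
\begin{equation}\label{J}
J_\theta(l):=w_\theta(l)+\frac{\Fb(\theta)}{f(\theta)}\,\partial_\theta g_\theta(H(l)).
\end{equation}
Type $\theta$ values coverage of the layer at $l$ at $v_\theta(l)$, and covering it costs the insurer $1-H(l)$. The difference $w_\theta(l)$ is the gain from trade. This is the content of the familiar layer representation \citep[see][]{Wang1996}.

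\begin{lemma}\label{layers}
For every type $\theta$ and every contract $(R,p)$,
\[
U_\theta(R,p)=-p-\ip{v_\theta}{R'}=-\E[L]-\pi(R,p)-\ip{w_\theta}{R'} .
\]
\end{lemma}

\subsection{Problem Formulation}

A \emph{menu} is a family of contracts $(R_\theta,p_\theta)_{\theta\in\Theta}$ for which $\theta\mapsto\pi(R_\theta,p_\theta)$ is measurable, so that the expected profit
\[
V:=\int_\Theta\pi(R_\theta,p_\theta)\dd F(\theta)
\]
is defined. No other regularity in $\theta$ is imposed.

\begin{definition}
A menu is individually rational (IR) if $U_t(R_t,p_t)\ge U_t(L,0)$ for all $t\in\Theta$. It is incentive compatible (IC) if $U_t(R_t,p_t)\ge U_t(R_s,p_s)$ for all $s,t\in\Theta$. A collection $\{R_\theta\}_{\theta\in\Theta}$ is submodular if $\theta\mapsto R'_\theta(l)$ is non-increasing for every $l$.
\end{definition}

\begin{problem}\label{max}
Maximize $V$ over all menus that are IR and IC.
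\end{problem}

\section{Properties of IR and IC Menus}\label{SecMenus}

We use one elementary fact: a lower envelope of straight lines is the integral of its slope. This is the argument behind \citet[Lemma 2]{Myerson1981}, and its short proof is included in the Appendix.

\begin{lemma}\label{lines}
Let $A,\alpha,\beta,G$ be real functions on a compact interval, with $G$ continuous and strictly monotone. Suppose that
\[
A(t)\le\alpha(s)\,G(t)+\beta(s)\quad\text{for all $s,t$, with equality when $s=t$.}
\]
Then $\alpha$ is monotone, and $A(t)-A(s)=\int_s^t\alpha\dd G$ for all $s<t$.
\end{lemma}

Applying the lemma twice to the same inequality gives the profit and the utilities generated by any IC menu.

\begin{proposition}\label{identities}
Suppose that $\theta\mapsto J_\theta(l)$ is non-decreasing for every $l$. Then every IC menu satisfies
\begin{align}
V&=-U_\lo(R_\lo,p_\lo)-\E[L]-\int_\Theta\ip{J_\theta}{R'_\theta}\dd F(\theta),\label{profit}\\
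U_\theta(R_\theta,p_\theta)&=U_\lo(R_\lo,p_\lo)+\int_\lo^\theta\ip{\partial_s g_s\circ H}{R'_s}\dd s\qquad\text{for all }\theta\in\Theta.\label{utility}
\end{align}
\end{proposition}

The second fact supplies feasible menus. Each part of a layer is offered at the lowest valuation among the types who are meant to receive it.

\begin{proposition}\label{prices}
For every submodular collection $\{R_\theta\}_{\theta\in\Theta}$, there are premia $p_\theta\ge0$ such that $(R_\theta,p_\theta)_{\theta\in\Theta}$ is an IR and IC menu with $U_\lo(R_\lo,p_\lo)=U_\lo(L,0)$.
\end{proposition}

\section{Solution of the Insurer's Problem}\label{SecOpt}

\subsection{The Optimal Menu}

The two propositions give Theorem 4.3 of \citet{GLS2025}. We state it with both directions of the characterization made explicit.

\begin{theorem}\label{main}
Suppose that $\theta\mapsto J_\theta(l)$ is non-decreasing for every $l$, and consider the conditions
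\begin{equation}\label{bang}
R'_\theta(l)\ \begin{cases}=0,&J_\theta(l)>0,\\ \in[0,1],&J_\theta(l)=0,\\ =1,&J_\theta(l)<0,\end{cases}
\end{equation}
and
\begin{equation}\label{premium}
\begin{split}
p_\theta=\int_0^{\Lb}\big[1-g_\lo(H(l))\big]\dd l
&-\int_\lo^\theta\!\int_0^{\Lb}\partial_s g_s(H(l))\,R'_s(l)\dd l\dd s\\
&-\int_0^{\Lb}\big[1-g_\theta(H(l))\big]R'_\theta(l)\dd l .
\end{split}
\end{equation}
\begin{enumerate}
\item Problem \ref{max} has a solution that satisfies \eqref{bang} and \eqref{premium} for every $\theta$ and $l$, and whose retention functions are submodular. In fact, every submodular collection satisfying \eqref{bang} is a solution when priced by \eqref{premium}.
\item An IR and IC menu is a solution if and only if it satisfies \eqref{premium} for every $\theta$ and, for almost every $\theta$, satisfies \eqref{bang} for almost every $l$.
\end{enumerate}
Moreover, if \eqref{bang} holds at $(s,l)$ and $(t,l)$ with $s<t$, then $R'_t(l)\le R'_s(l)$, except possibly when $J_s(l)=J_t(l)=0$.
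\end{theorem}

Thus \eqref{bang} yields a submodular collection under any tie-breaking rule that does not depend on the type.

The proof also explains the form of the solution. Offering the layer at $l$ to the types above $\theta$, at the price $v_\theta(l)$, earns
\[
\Fb(\theta)\,w_\theta(l)=\int_\theta^{\hi}J_s(l)\dd F(s).
\]
This is largest when the layer goes to the types with nonnegative virtual value. The optimal menu therefore sells each layer at its own monopoly price.

\subsection{Ties and Null Sets}

Theorem \ref{main} contains two qualifications: ties are broken submodularly in part 1, and \eqref{bang} is necessary only almost everywhere in part 2. The following examples show that neither can simply be dropped. They play no role in the proof. In both, $L$ and $\theta$ are uniform on $[0,1]$, and all the assumptions of \citet{GLS2025} hold.

\begin{example}[Ties cannot be broken arbitrarily]
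Let $g_\theta(x)=x-\phi(\theta)\,x(1-x)$, where $\phi(\theta)=\frac1{4(1-\theta)}$ for $\theta\le\frac12$ and $\phi(\theta)=\theta$ for $\theta\ge\frac12$. Then
\[
J_\theta(l)=\max\{2\theta-1,0\}\,l(1-l),
\]
so \eqref{bang} allows $R'_0\equiv0$ and $R'_{1/2}\equiv1$. Adding the two incentive constraints between these types would give $\ip{w_{1/2}-w_0}{R'_{1/2}-R'_0}\le0$. The left-hand side equals $\frac1{24}$, so no premia make this choice IC.
\end{example}

\begin{example}[A single type can be exceptional]
Let $g_\theta(x)=x-\frac12x(1-x)(x+\theta)$, so that
\[
J_\theta(l)=\tfrac12\,l(1-l)(l+2\theta-1).
\]
In a solution from part 1, type $\frac14$ retains $\min\{l,\frac12\}$. Replace this by $\max\{l-\frac12,0\}$, and raise her premium so that her utility is unchanged. For every contract,
\[
U_\theta(R,p)-U_{1/4}(R,p)=-\tfrac12\big(\theta-\tfrac14\big)\int_0^1l(1-l)R'(l)\dd l ,
\]
and the integral is the same for the two retention functions. Every type is therefore indifferent between the old contract and the new one. The modified menu is IR and IC and earns the same expected profit. Yet it violates \eqref{bang} at $\theta=\frac14$, and it is not submodular.
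\end{example}

\section{Conclusion}\label{SecConc}

A monotone virtual value does two jobs in this market. It makes the pointwise optimal coverage monotone, so that a price list implements it. It also turns the incentive constraints of every competing menu into a family of straight lines, whose slopes and intercepts determine profit and premia. Once the second fact is used, the theorem of \citet{GLS2025} follows from the same Riemann sum as the sale of a single good.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Proof of Lemma \ref{layers}:}
\begin{proof*}
The integrand in \eqref{U} vanishes for $z\ge R(\Lb)$. Substitute $z=R(l)$, which is valid because $R$ is non-decreasing and absolutely continuous. Wherever $R$ has a positive derivative at $l$, we have $\{R(L)\le R(l)\}=\{L\le l\}$. This gives the first equality. The same computation without distortion gives $\E[R(L)]=\ip{1-H}{R'}$, and the second equality follows from $v_\theta=1-H+w_\theta$.
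\end{proof*}

\subsection*{Proof of Lemma \ref{lines}:}
\begin{proof*}
For $s<t$, the hypothesis gives
\[
\alpha(t)\,[G(t)-G(s)]\le A(t)-A(s)\le\alpha(s)\,[G(t)-G(s)] .
\]
Hence $\alpha$ is monotone, and $\int_s^t\alpha\dd G$ lies between the same two bounds. Cut $[s,t]$ into $N$ pieces with equal increments of $G$, apply this to each piece, and add. The errors telescope, so
\[
\Big|A(t)-A(s)-\int_s^t\alpha\dd G\Big|\le\frac{|\alpha(t)-\alpha(s)|\,|G(t)-G(s)|}{N}.
\]
Now let $N\to\infty$.
\end{proof*}

\subsection*{Proof of Proposition \ref{identities}:}
\begin{proof*}
For each $l$, the map $\theta\mapsto\Fb(\theta)w_\theta(l)$ is absolutely continuous, and by \eqref{J} its derivative is $-f(\theta)J_\theta(l)$ almost everywhere. Since $J$ is non-decreasing, for $s$ and $t$ in either order,
\begin{equation}\label{tangent}
\Fb(t)w_t=\Fb(s)w_s-\int_s^tJ_\theta\dd F(\theta)\ \le\ \Fb(t)J_s+\Fb(s)\,(w_s-J_s).
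\end{equation}
Write $\pi_s:=\pi(R_s,p_s)$ and $C(t):=-U_t(R_t,p_t)-\E[L]$. By Lemma \ref{layers}, IC says that
\[
C(t)\le\pi_s+\ip{w_t}{R'_s},\quad\text{with equality when $s=t$.}
\]
In particular $C$, as a minimum of $c\Lb$-Lipschitz functions, is continuous, and so $s\mapsto\pi_s$ is bounded. Multiply by $\Fb(t)$, and use \eqref{tangent} together with $R'_s\ge0$. This gives
\begin{equation}\label{key}
\Fb(t)\,C(t)\le\Fb(t)\,m(s)+n(s),\quad\text{with equality when $s=t$,}
\end{equation}
where
\[
m(s):=\pi_s+\ip{J_s}{R'_s},\qquad n(s):=\Fb(s)\ip{w_s-J_s}{R'_s}.
\]

\emph{Slopes.} Apply Lemma \ref{lines} to \eqref{key}, with $A=\Fb C$, $G=\Fb$ and $\alpha=m$. Since $\Fb(\lo)=1$ and $\Fb(\hi)=0$, we get $C(\lo)=\int_\Theta m\dd F$. This is \eqref{profit}.

\emph{Intercepts.} Let $\theta<\hi$. Divide \eqref{key} by $\Fb(t)$ and apply Lemma \ref{lines} on $[\lo,\theta]$, with $A=C$, $G=1/\Fb$ and $\alpha=n$. By \eqref{J},
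\[
C(\theta)-C(\lo)=\int_\lo^\theta n(s)\,\frac{f(s)}{\Fb(s)^2}\dd s=-\int_\lo^\theta\ip{\partial_sg_s\circ H}{R'_s}\dd s .
\]
This is \eqref{utility}. It extends to $\theta=\hi$ because $C$ is continuous and the integrand is bounded.
\end{proof*}

\subsection*{Proof of Proposition \ref{prices}:}
\begin{proof*}
Divide each layer $l$ into shares $y\in[0,1]$, and assign to type $\theta$ the bundle
\[
B_\theta:=\big\{(l,y)\in[0,\Lb]\times[0,1]:\ y>R'_\theta(l)\big\}.
\]
With the convention $\inf\emptyset=1$, define prices and premia by
\[
P(l,y):=\inf\{v_\theta(l):(l,y)\in B_\theta\}\in[0,1],\qquad p_\theta:=\iint_{B_\theta}P\dd l\dd y\ \ge0 .
\]
Both $B_\theta$ and $v_\theta$ are non-decreasing in $\theta$, and $v_\theta$ is continuous in $\theta$. The infimum can thus be restricted to rational types and $\hi$, so $P$ is measurable. The map $\theta\mapsto\pi(R_\theta,p_\theta)$ is measurable as a difference of monotone functions.

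By Lemma \ref{layers},
\[
U_t(R_s,p_s)-U_t(L,0)=\ip{v_t}{1-R'_s}-p_s=\iint_{B_s}(v_t-P)\dd l\dd y .
\]
On $B_t$ we have $P\le v_t$ by definition. Off $B_t$ we have $P\ge v_t$, because only higher types receive such a share. Hence $B_t$ maximizes $\iint_B(v_t-P)$ over all measurable bundles $B$. Comparison with $B=B_s$ gives IC, and comparison with $B=\emptyset$ gives IR. Finally, $P=v_\lo$ on $B_\lo$, so $U_\lo(R_\lo,p_\lo)=U_\lo(L,0)$.
\end{proof*}

\subsection*{Proof of Theorem \ref{main}:}
\begin{proof*}
Every IR and IC menu satisfies $U_\lo(R_\lo,p_\lo)\ge U_\lo(L,0)$ and $J_\theta R'_\theta\ge\min\{J_\theta,0\}$. By \eqref{profit},
\[
V\le V^*:=-U_\lo(L,0)-\E[L]-\int_\Theta\int_0^{\Lb}\min\{J_\theta(l),0\}\dd l\dd F(\theta),
\]
where $V^*$ is finite because $|J_\theta|f(\theta)\le f(\theta)+c$. Equality holds if and only if
\begin{enumerate}
\item[(a)] $U_\lo(R_\lo,p_\lo)=U_\lo(L,0)$, and
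\item[(b)] for almost every $\theta$, \eqref{bang} holds for almost every $l$.
\end{enumerate}
By Lemma \ref{layers}, $p_\theta=-U_\theta(R_\theta,p_\theta)-\ip{v_\theta}{R'_\theta}$ and $U_\lo(L,0)=-\ip{v_\lo}{1}$. Hence \eqref{utility} shows that (a) holds if and only if \eqref{premium} holds for every $\theta$.

Now take any submodular collection that satisfies \eqref{bang}. One exists, namely $R'_\theta=\mathbf 1_{\{J_\theta<0\}}$, because $J$ is non-decreasing. Proposition \ref{prices} turns it into an IR and IC menu that satisfies (a) and (b). This menu earns $V^*$, and its premia are given by \eqref{premium}. So $V^*$ is the maximal profit, and parts 1 and 2 follow.

Finally, suppose that $s<t$ and $R'_t(l)>R'_s(l)$. Then $R'_s(l)<1$ and $R'_t(l)>0$, so \eqref{bang} gives $0\le J_s(l)\le J_t(l)\le0$.
\end{proof*}

\end{document}
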